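\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\xto[1]{\xrightarrow{#1}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator\grade{grade}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\im{im}
\DeclareMathOperator\coker{coker}

\begin{document}

\title[Length three and length four resolutions]{A direct proof of the correspondence between length three resolutions and length four self-dual resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerrieri, Chmiel, Ni, and Weyman turn the resolution of a grade three perfect ideal into a self-dual resolution of length four, and conversely. We prove both of their acyclicity theorems by short diagram chases, with no acyclicity criterion, reduction to split complexes, or spin group. The converse direction uses only two identities satisfied by the linear and cubic parts of a spinor. The same identities show that the two constructions undo one another.
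\end{abstract}

\maketitle

\section{Introduction}

Gorenstein ideals of grade three are described by the Pfaffian theorem of Buchsbaum and Eisenbud \cite{BE77}. No comparable description is known for grade three perfect ideals of higher type, or for Gorenstein ideals of grade four. In the latter case the middle module of the resolution carries a symmetric bilinear form. Reid \cite{Reid} used it to introduce spinor coordinates, which were studied further by Celikbas, Laxmi, and Weyman \cite{CLW}.

Guerrieri, Chmiel, Ni, and Weyman \cite{GCNW} connected the two problems. From a resolution $\mb A$ of a grade three perfect ideal they build a self-dual complex $\mb B$ of length four, and from a self-dual resolution $\mb B$ they build a complex $\mb A$ of length three. Their main result \cite[Theorems 3.4 and 4.7]{GCNW} is that each output is acyclic once a single ideal has the expected grade. When $\mb A$ has last rank two, this relates grade three perfect ideals of type two to grade four Gorenstein ideals.

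Their proof, the only one we know of, uses the criterion of \cite{BE73} to reduce to split complexes. One direction then needs a description of the multiplications on a split complex. The other needs the action of the spin group, a normal form for isotropic summands, and a computation of the spinor coordinates in that normal form.

We show that all of these steps can be omitted. In each direction, the defining identities show that a homology module is killed by an ideal of large grade, and that it lies in a module with a short free resolution. It therefore vanishes. Theorems~\ref{thm:AB} and~\ref{thm:BA} recover the main result of \cite{GCNW} in full in this way. The argument also gives some extra information.
\begin{itemize}
\item The module resolved by $\mb B$ is the cokernel of an embedding of $R/I$ into $\Ext^3(R/I,R)$. In the doubling construction of Kustin and Miller \cite{KM} the embedding goes the other way.
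\item The passage from $\mb B$ to $\mb A$ works over any Noetherian ring once a spinor is given. Factoriality is used only to produce the spinor, and the hypothesis $1/2\in R$ can be weakened to $2\neq0$.
\item The two constructions are inverse to each other in a precise sense (Theorem~\ref{thm:inverse}).
\end{itemize}

The constructions themselves are those of \cite{GCNW}, where it is also remarked that the Leibniz rule shows $\mb B$ to be a complex. Describing a maximal isotropic subspace by the spinors it annihilates is the classical method of Cartan and Chevalley \cite{Chevalley}. The link between codimension three and pairs of isotropic bundles with odd-dimensional intersection goes back to Eisenbud, Popescu, and Walter \cite{EPW}.

After fixing notation in \S\ref{sec:background}, we treat the two directions in \S\ref{sec:AB} and \S\ref{sec:BA}. Each of these sections ends by showing when the grade hypothesis can be arranged; those arguments are not needed for the acyclicity theorems. We compose the constructions in \S\ref{sec:inverse} and give an example in \S\ref{sec:example}.

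\section{Notation and background}\label{sec:background}

\subsection{The ambient ring}
The ring $R$ is commutative and Noetherian, and modules are finitely generated. The grade of an ideal $\mf a$ is the least $i$ with $\Ext^i(R/\mf a,R)\ne0$, and is $\infty$ if $\mf a=(1)$. By the depth of a prime $\mf p$ we mean $\depth R_{\mf p}$.

Outside the two acyclicity proofs we use the following standard facts; see \cite[\S\S1.2--1.3]{BH} for the first two.
\begin{itemize}
\item The grade of $\mf a$ is the least depth of a prime containing $\mf a$. A prime of depth $c$ containing a regular sequence of length $c$ is associated to that sequence, so there are only finitely many such primes.
\item Over a local ring, a nonzero module $N$ of finite projective dimension satisfies $\operatorname{pdim}N+\depth N=\depth R$.
\item Over a local ring with infinite residue field, no module is a finite union of proper submodules. This follows from Nakayama's lemma and the case of a vector space.
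\end{itemize}

\subsection{Notation for free resolutions}
Fix $p\ge1$ and $q\ge3$. Let $H$, $F$, $C$ be free modules of ranks $n=p+2$, $p+q$, $q-2$. Our complexes have the shapes
\begin{align*}
\mb A\colon\quad&0\to C\oplus R\xto{d_3}F\xto{x}H^*\xto{a}R,
&d_3(c,r)&=\gamma c+rw,\\
\mb B\colon\quad&0\to C\xto{\gamma}F\xto{\delta}H\oplus H^*\xto{\delta^*}F^*\xto{\gamma^*}C^*,
&\delta f&=(yf,xf).
\end{align*}
Here $w\in F$, and $a\in H$ is viewed as a functional on $H^*$. We write $\langle h,u\rangle$ for the evaluation pairing of $H$ with $H^*$, and identify $H\oplus H^*$ with its dual using
\[
\langle(h,u),(h',u')\rangle=\langle h,u'\rangle+\langle h',u\rangle.
\]
Thus $\delta^*(h,u)=x^*h+y^*u$ and $\ker\delta^*=(\im\delta)^\perp$. We put
\[
I=a(H^*),\qquad J=I_{q-2}(\gamma).
\]
The ideal of maximal minors $J$ kills $H_0(\mb B)=\coker\gamma^*$ by Cramer's rule, and $V(J)$ is the support of this module.

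\subsection{Verifying acyclicity}
The following well-known observation is the only tool we need.

\begin{lem}\label{lem:grade}
Suppose that $N$ has a free resolution of length $m$ and that $\grade\mf a>m$. Then no nonzero element of $N$ is killed by $\mf a$.
\end{lem}
\begin{proof}
Let $Z_i$ be the $i$th syzygy in the resolution, so that $Z_0=N$ and $Z_m$ is free. Since $\Ext^i(R/\mf a,R)=0$ for $i\le m$, the connecting maps give
\[
\Hom(R/\mf a,N)\hookrightarrow\Ext^1(R/\mf a,Z_1)\hookrightarrow\cdots\hookrightarrow\Ext^m(R/\mf a,Z_m)=0.\qedhere
\]
\end{proof}

\section{From $\mb A$ to $\mb B$}\label{sec:AB}

In this section $\mb A$ and $\mb A^*$ are acyclic; that is, $\mb A$ resolves $R/I$, where $I$ is perfect of grade three or is the unit ideal. Let $\eta\colon C\oplus R\to R$ be the projection, and let $\bar\eta$ be its class in
\[
\omega=\coker d_3^*=\Ext^3(R/I,R).
\]
Restriction of functionals to $C$ identifies $\omega/R\bar\eta$ with $\coker\gamma^*$.

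\subsection{Multiplicative structure on $\mb A$}
Following \cite{BE77}, use the exactness of $\mb A$ to choose an alternating product $H^*\times H^*\to F$, and then a product $H^*\times F\to C\oplus R$, satisfying
\begin{equation}\label{eq:leibniz}
x(u\cdot v)=a(u)v-a(v)u,\qquad d_3(u\cdot f)=a(u)f-u\cdot(xf).
\end{equation}
Every differential graded algebra structure on $\mb A$ supplies such products.

\subsection{The construction}
Define $y\colon F\to H$ by $\langle yf,u\rangle=\eta(u\cdot f)$. Together with $\gamma$ and $x$, this gives the sequence $\mb B$ of \cite[\S3.2]{GCNW}.

\begin{lem}\label{lem:complex}
We have $y\gamma=0$, $yw=a$, and $\langle yf,xf\rangle=0$ for all $f\in F$. In particular, $\mb B$ is a complex.
\end{lem}
\begin{proof}
We use the second equation of \eqref{eq:leibniz} and the injectivity of $d_3$. Taking $f=d_3g$ gives $u\cdot d_3g=a(u)g$, so $yd_3g=\eta(g)a$. Taking $u=xf$ gives $(xf)\cdot f=0$. This proves the three identities. The first gives $\delta\gamma=0$, hence $\gamma^*\delta^*=0$, and polarizing the third gives $\delta^*\delta=0$.
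\end{proof}

\begin{thm}\label{thm:AB}
The complex $\mb B$ is exact in degrees $\ge2$, and it is acyclic if and only if $\grade J\ge4$. In that case $\grade J=4$ or $J=(1)$, and there is an exact sequence
\[
0\to R/I\xto{\bar\eta}\omega\to H_0(\mb B)\to0.
\]
\end{thm}
\begin{proof}
The map $\gamma$ is injective because $d_3$ is. If $\delta f=0$, then $xf=0$, so $f=\gamma c+rw$. Now $0=yf=ra$ forces $r=0$, since $\mb A^*$ is acyclic. This gives exactness at $F$.

Suppose that $x^*h+y^*u=0$. Evaluating at $w$ gives $a(u)=0$, so $u=xf$ for some $f$. After subtracting $\delta f$ we may assume $u=0$. Then $x^*h=0$, so $h=ra$ and $(h,0)=\delta(rw)$. This gives exactness at $H\oplus H^*$.

Now assume $\grade J\ge4$. We claim that $\ann\bar\eta=I$. Certainly $I$ kills $\omega$. If $r\bar\eta=0$, then $Jr$ kills $\omega$, because $J\omega\subseteq R\bar\eta$. Hence $Jr$ kills $\Ext^3(\omega,R)=R/I$. Lemma~\ref{lem:grade}, applied to the resolution $\mb A$ of $R/I$, gives $r\in I$. This proves the claim and the displayed exact sequence.

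Let $\varphi\in F^*$ satisfy $\gamma^*\varphi=0$. Then $d_3^*\varphi=\varphi(w)\eta$, so the claim gives $\varphi(w)=a(u)$ for some $u$. The functional $\varphi-y^*u$ vanishes on $\gamma(C)$ and on $w$, so it equals $x^*h$ for some $h$. Thus $\varphi=\delta^*(h,u)$, and $\mb B$ is acyclic.

Conversely, if $\mb B$ is acyclic, self-duality gives $\Ext^i(H_0(\mb B),R)=0$ for $i<4$, so $\grade J\ge4$. If $\grade J>4$, then $H_0(\mb B)=0$ by Lemma~\ref{lem:grade}, so $J=(1)$.
\end{proof}

\subsection{Existence of a suitable $C$}
The identification $H_0(\mb B)=\omega/R\bar\eta$ also explains \cite[Proposition 3.6]{GCNW}.

\begin{prop}
Let $(R,\mf m)$ be local with infinite residue field. Some decomposition $A_3=C\oplus R$ of the last module of $\mb A$ gives $\grade J\ge4$ if and only if $I$ is generically Gorenstein, meaning that $\omega_{\mf p}$ is cyclic for each associated prime $\mf p$ of $R/I$.
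\end{prop}
\begin{proof}
The primes of depth $\le3$ in the support of $\omega$ are exactly the associated primes of $R/I$. So $\grade J\ge4$ if and only if $\bar\eta$ generates $\omega_{\mf p}$ at each of them. If these modules are cyclic, choose $\eta\in A_3^*$ outside $\mf mA_3^*$ and outside the kernels of the finitely many nonzero maps $A_3^*\to\omega_{\mf p}/\mf p\omega_{\mf p}$, and take $C=\ker\eta$.
\end{proof}

\section{From $\mb B$ to $\mb A$}\label{sec:BA}

In this section $\mb B$ is a complex which is exact in degrees $\ge2$, for instance a self-dual resolution. Put $M=\im\delta$. Exactness in degree two says that $M=M^\perp$.

\subsection{Spinor structure on $\mb B$}
Let $\iota_u$ denote contraction by $u\in H^*$. The module $H\oplus H^*$ acts on $\bigwedge H$ by
\[
(h,u)s=h\wedge s+\iota_us.
\]
These operators satisfy $(h,u)^2=\langle h,u\rangle$, and hence $mm'+m'm=\langle m,m'\rangle$. A \emph{spinor} for $\mb B$ is an element $s\in\bigwedge H$ with $Ms=0$. Write $s_j$ for its component of degree $j$.

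If $s$ is an odd spinor, put $a=s_1$ and $t=s_3$. The components of degrees zero and two of the equation $(\delta f)s=0$ are
\begin{equation}\label{eq:pair}
a(xf)=0,\qquad yf\wedge a+\iota_{xf}t=0\qquad(f\in F).
\end{equation}
We call any $(a,t)\in H\times\bigwedge^3H$ satisfying \eqref{eq:pair} a \emph{spinor pair}. This is all that the construction requires. For completeness we prove that spinors exist under the hypotheses of \cite{GCNW}, by the classical argument for pure spinors.

\begin{lem}\label{lem:spinor}
Let $R$ be factorial. Assume that $\langle yf,xf\rangle=0$ for all $f$, which is automatic if $2\ne0$. Assume also that $\mb B$ is split exact at each prime of depth $\le2$, which is automatic if $\mb B$ is acyclic. Then the spinors form a free module of rank one. A generator is even or odd, and is nonzero modulo every prime of depth $\le2$.
\end{lem}
\begin{proof}
First localize at a prime of depth $\le2$. Then $M=M^\perp$ is a summand of rank $n$. Choose a basis $m_1,\dots,m_n$ of $M$ and elements $m_i'\in H\oplus H^*$ dual to it. Let $S_j$ be the common kernel of $m_1,\dots,m_j$, with $S_0=\bigwedge H$. The operators $m_j$ and $m_j'$ preserve $S_{j-1}$, since they anticommute with $m_1,\dots,m_{j-1}$. As $m_j^2=0$ and $m_jm_j'+m_j'm_j=1$, the sequence
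\[
0\to S_j\to S_{j-1}\xto{m_j}S_j\to0
\]
is exact and is split by $m_j'$. Each step halves the rank, so $S_n$ is a rank one summand of $\bigwedge H$.

In particular, the spinors over the fraction field form a line. A vector $s$ on this line with coprime coordinates in $R$ generates the spinors over $R$. It therefore generates each of the summands just found, and is nonzero modulo the corresponding prime. The even and odd parts of $s$ are again spinors, so one of them vanishes.
\end{proof}

The spinor embedding of the orthogonal Grassmannian sends an isotropic summand to the line that it annihilates. Thus the generator in Lemma~\ref{lem:spinor} is, up to a unit, the vector of spinor coordinates $\tilde{\mathbf a}_3$ of \cite[\S4.1]{GCNW}. The convention on components made there says that it is odd.

This parity can always be arranged. Suppose $T$ is an invertible operator on $\bigwedge H$ and $TmT^{-1}=g(m)$ for an isometry $g$ of $H\oplus H^*$. Then $Ts$ is a spinor for $g\delta$, and passing from $\delta$ to $g\delta$ amounts to changing the decomposition of the middle module. For $T=(h,u)$ with $\langle h,u\rangle=1$, we have $g(m)=\langle m,T\rangle T-m$, and $Ts$ has the opposite parity to $s$.

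\subsection{The construction}
Let $R$ again be arbitrary, and fix a spinor pair $(a,t)$. The first identity in \eqref{eq:pair} says that $(a,0)\in M^\perp=M$. Choose $w\in F$ with
\[
\delta w=(a,0).
\]
The data $\gamma,w,x,a$ define a sequence $\mb A$, which is a complex because $x\gamma=0$, $xw=0$, and $ax=0$. When $(a,t)$ comes from $\tilde{\mathbf a}_3$, this is the complex of \cite[\S4.2]{GCNW}. Another choice of $w$ differs by an element of $\gamma(C)$ and gives an isomorphic complex.

We now use the second identity in \eqref{eq:pair} twice. Applying $\iota_u\iota_v$ to it gives
\begin{equation}\label{eq:twice}
\langle yf,\,a(u)v-a(v)u\rangle+\langle\iota_u\iota_vt,\,xf\rangle=0.
\end{equation}
So $(\iota_u\iota_vt,\,a(u)v-a(v)u)$ lies in $M^\perp=M$. Since $\bigwedge^2H^*$ is free, there is an alternating product $H^*\times H^*\to F$ with
\begin{equation}\label{eq:product}
\delta(u\cdot v)=(\iota_u\iota_vt,\ a(u)v-a(v)u).
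\end{equation}
Applying only $\iota_u$ gives $a(u)yf-\iota_u\iota_{xf}t=\langle yf,u\rangle a$. By \eqref{eq:product} and $a(xf)=0$, this says that $a(u)f-u\cdot(xf)$ and $\langle yf,u\rangle w$ have the same image under $\delta$. Hence
\begin{equation}\label{eq:homotopy}
a(u)f-u\cdot(xf)\in\langle yf,u\rangle w+\gamma(C).
\end{equation}

\begin{thm}\label{thm:BA}
If $\grade I\ge3$, then $\mb A$ and $\mb A^*$ are acyclic, and $\grade I=3$ or $I=(1)$.
\end{thm}
\begin{proof}
If $\gamma c+rw=0$, applying $\delta$ gives $ra=0$. Then $rI=0$, so $r=0$ and $c=0$. Thus $d_3$ is injective.

If $xf=0$, then $If\subseteq\im d_3$ by \eqref{eq:homotopy}. So $I$ kills $H_2(\mb A)$. This is a submodule of $\coker d_3$, which has a free resolution of length one, so it vanishes by Lemma~\ref{lem:grade}.

If $a(v)=0$, then $a(u)v=x(u\cdot v)$ for all $u$ by \eqref{eq:product}. So $I$ kills $H_1(\mb A)$. This is a submodule of $\coker x$, which we now know has a free resolution of length two, so it also vanishes.

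Therefore $\mb A$ resolves $R/I$, and $\mb A^*$ is acyclic because $\Ext^i(R/I,R)=0$ for $i<3$. If $\grade I>3$, then $R/I=0$ by Lemma~\ref{lem:grade}.
\end{proof}

\subsection{Existence of a suitable $H$}
Together with Lemma~\ref{lem:spinor}, the next statement gives \cite[Proposition 4.11]{GCNW}. We use the same elementary transformations as \cite[Lemma 4.10]{GCNW}.

\begin{prop}
Let $(R,\mf m)$ be local with infinite residue field, and let $s$ be an odd spinor which is nonzero modulo every prime of depth $\le2$. After a change of the decomposition $H\oplus H^*$, the ideal $I=s_1(H^*)$ has grade $\ge3$.
\end{prop}
\begin{proof}
For $u,v\in H^*$ and $r\in R$, the operator $T=1+r\iota_u\iota_v$ is invertible, and conjugation by it is the isometry
\[
(h,e)\mapsto(h,\ e+r\langle h,v\rangle u-r\langle h,u\rangle v).
\]
So we may replace $s$ by $s'=Ts$, whose components are $s_j'=s_j+r\iota_u\iota_vs_{j+2}$. The hypothesis on $s$ is preserved.

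For $\mf p$ of depth $\le2$, let $o(\mf p)$ be the least $j$ with $s_j\not\equiv0$ modulo $\mf p$. Then $o(\mf p)>1$ exactly when $\mf p\supseteq I$. Suppose $c=\grade I\le2$, and let $\nu$ be the sum of $o(\mf p)-1$ over all primes of depth $c$. This sum is finite and positive. It suffices to decrease $\nu$ while keeping $\grade I\ge c$, since the grade exceeds $c$ once $\nu=0$.

Fix $\mf p_0\supseteq I$ of depth $c$, and put $k=o(\mf p_0)\ge3$. Choose $v$, and then $u$, so that the first $c$ terms of $s_1(v),s_1(u)$ form a regular sequence and $\iota_u\iota_vs_k\not\equiv0$ modulo $\mf p_0$. Each choice only has to avoid finitely many proper submodules of $H^*$. Let $P$ be the finite set of primes of depth $c$ containing this regular sequence. Since $s_1'(v)=s_1(v)$ and $s_1'(u)=s_1(u)$, the grade stays $\ge c$, and primes of depth $c$ outside $P$ contribute nothing to $\nu$ before or after the replacement.

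For $\mf p\in P$ and $j=o(\mf p)$, the values of $r$ for which $s_j'\equiv0$ modulo $\mf p$ lie in at most one residue class modulo $\mf m$. Take $r$ to be a unit outside these finitely many classes. Then no $o(\mf p)$ with $\mf p\in P$ increases, while $o(\mf p_0)$ drops because $s'_{k-2}\equiv r\iota_u\iota_vs_k\not\equiv0$ modulo $\mf p_0$.
\end{proof}

\section{Composing the constructions}\label{sec:inverse}

\begin{thm}\label{thm:inverse}
\leavevmode
\begin{enumerate}
\item Let $\mb A$ be obtained from $\mb B$ and a spinor pair as in \S\ref{sec:BA}, with $\grade I\ge3$. Then \S\ref{sec:AB}, applied with the product \eqref{eq:product}, returns $\mb B$.
\item Let $\mb B$ be obtained from $\mb A$ as in \S\ref{sec:AB}. Then the first differential $a$ of $\mb A$ belongs to a spinor pair $(a,t)$ for $\mb B$, and \S\ref{sec:BA} returns $\mb A$. If $R$ is factorial, the generator $s$ of Lemma~\ref{lem:spinor} is odd and can be scaled so that $s_1=a$.
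\end{enumerate}
\end{thm}
\begin{proof}
(1) The product \eqref{eq:product} satisfies the first equation of \eqref{eq:leibniz}. Comparing the second equation with \eqref{eq:homotopy} gives $\eta(u\cdot f)=\langle yf,u\rangle$, so we recover $y$.

(2) By \eqref{eq:leibniz} we have $d_3(u\cdot(u\cdot v))=0$. Hence $\eta(e\cdot(u\cdot v))$ is alternating in $e,u,v\in H^*$, and equals $\iota_e\iota_u\iota_vt$ for a unique $t\in\bigwedge^3H$. Then \eqref{eq:product} holds, and the equation $\langle\delta f,\delta(u\cdot v)\rangle=0$ is \eqref{eq:twice}. As $u,v$ are arbitrary and $ax=0$, the pair $(a,t)$ satisfies \eqref{eq:pair}. Since $\delta w=(a,0)$ by Lemma~\ref{lem:complex}, we recover $\mb A$.

Now let $R$ be factorial. At a prime of depth $\le2$ we have $\omega_{\mf p}=0$, so $J_{\mf p}=(1)$ and $\mb B_{\mf p}$ is split exact by Theorem~\ref{thm:AB}. Together with Lemma~\ref{lem:complex}, this shows that Lemma~\ref{lem:spinor} applies.

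Work over the residue field of a prime of height $\le1$. There $\mb A$ is exact, so $\im x=\ker a$ is a hyperplane. Let $s_k$ be the lowest nonzero component of $s$. The degree $k-1$ part of $(\delta f)s=0$ says that $s_k$ is killed by contraction with this hyperplane, so $k\le1$. The equation $(\delta w)s=a\wedge s=0$ excludes $k=0$.

Thus $s$ is odd, and $s_1$ is nonzero modulo every prime of height $\le1$. Over $R$ we have $x^*s_1=0$ by \eqref{eq:pair}, so $s_1=ra$ because $\mb A^*$ is acyclic. The element $r$ lies in no prime of height $\le1$, so it is a unit.
\end{proof}

Over any Noetherian ring, then, the complexes produced in \S\ref{sec:AB} are exactly those $\mb B$ which are exact in degrees $\ge2$ and admit a spinor pair with $\grade I\ge3$. We do not address whether every self-dual resolution over a non-factorial ring admits such a pair after a change of decomposition.

\section{An example}\label{sec:example}

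\begin{example}
Let $I=(z_1,z_2,z_3)$ be generated by a regular sequence, and let $z_4\in R$. Let $\mb A$ be the direct sum of the Koszul complex, with top generator $g_1$, and a copy of $R\xto{1}R$ in degrees three and two, with top generator $g_2$. Take $C=R(g_1+z_4g_2)$, with complement $Rg_2$. Then $J=(z_1,z_2,z_3,z_4)$ and $\omega=R/I$. Since $\eta(g_1)=-z_4$, we have $\bar\eta=-z_4$.

If $z_1,\dots,z_4$ is a regular sequence, then $\mb B$ is a resolution of $R/J$ with ranks $(1,4,6,4,1)$, and the exact sequence of Theorem~\ref{thm:AB} is
\[
0\to R/I\xto{-z_4}R/I\to R/J\to0.
\]
If instead $z_4\in I$, then $J=I$ has grade three and $\mb B$ fails to be exact in degree one. Theorem~\ref{thm:inverse} recovers $\mb A$ in both cases.
\end{example}

\end{document}
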